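\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator*{\mean}{mean}

\begin{document}
\title[Mechanical structure of Lagrangian reduced dynamics]{On the Mechanical Structure of Lagrangian Reduced Dynamics in Any Degree of Underactuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

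\begin{abstract}
This paper studies mechanical control systems with $n$ degrees of freedom and $n-k$ actuators, confined by feedback to a regular virtual holonomic constraint of dimension $k$. When the constraint is compact, we solve the inverse Lagrangian problem in the class of Tonelli Lagrangians, for every $k$. The reduced dynamics have such a Lagrangian if and only if they have one of the form kinetic minus potential energy, and this is decided by linear conditions on a single mass matrix. No growth rate, symmetry or analyticity is assumed. We prove the same equivalence for two classes of noncompact constraints, and show that it fails for $k=2$ without superlinearity.
\end{abstract}
\maketitle

\section*{Introduction}

A virtual holonomic constraint (VHC) confines the configuration of a robot to a submanifold by means of feedback. Such constraints are a standard way of encoding gaits and other repetitive motions~\cite{WGC}. The forces enforcing a VHC may do work, so the motion that remains, called the reduced dynamics, need not obey a variational principle. The inverse Lagrangian problem (ILP) asks when it does.

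Mohammadi, Maggiore and Consolini~\cite{MMC} studied this problem for one unactuated degree of freedom. They proved that if the VHC is a closed curve and the reduced dynamics have a Lagrangian with positive Hessian in the velocity, then they have a \emph{mechanical} Lagrangian, that is, kinetic minus potential energy. Two quadratures then decide whether a Lagrangian exists. In higher dimension, Consolini, Costalunga and Maggiore~\cite{CCM} characterized the reduced dynamics that are mechanical. This leaves the question of whether more general Lagrangians describe more systems.

{\em Contributions of this paper.} In any degree of underactuation, the reduced dynamics have the form
\begin{equation}\label{eq:sys}
\nabla_{\dot s}\dot s=F(s),
\end{equation}
where $\nabla$ is a torsion-free connection and $F$ is a vector field on the constraint $\C$. We work with Tonelli Lagrangians, those that have positive definite Hessian and superlinear growth in the velocity. Theorem~\ref{thm:1} states that if $\C$ is compact and \eqref{eq:sys} has a Tonelli Lagrangian, then \eqref{eq:sys} is mechanical. Theorem~\ref{thm:2} gives the same conclusion on simply connected $\C$, for analytic systems with an equilibrium and for smooth systems without a certain flat factor. Section~\ref{sec:ex0} shows that superlinearity, which is unnecessary in dimension one, cannot be dropped in dimension two.

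{\em Related work.} The local inverse problem for two second-order equations was treated by Douglas~\cite{Dou}; see~\cite{STP} for a geometric account. The global results of Takens~\cite{Tak} and of Anderson and Duchamp~\cite{AD} concern equations whose variational multiplier is already given. Here the multiplier is the main unknown.

Our results are analogues, in the presence of forces, of Szab\'o's theorem~\cite{Sza} that the connection of a Berwald space is Riemannian. That theorem can be proved by averaging a norm preserved by parallel transport, as in~\cite{MT}. When $F\neq0$, parallel transport preserves neither the Lagrangian nor its energy, and that argument does not apply.

For the flat connection, the question was studied by Berry and Shukla~\cite{BS} and by Yip and Cheung~\cite{YC}. The latter proved that a planar force generated by a regular analytic Hamiltonian is also generated by a quadratic one, possibly indefinite. The flat case of our Lemma~\ref{lem:id} appears in their paper. We also borrow two classical devices from hyperbolic equations: the domain of dependence estimate, and the spherical means behind Kirchhoff's formula~\cite{John}.

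{\em Relevance of ILP in control of mechanical systems.} A Tonelli Lagrangian on a compact constraint guarantees bounded velocities, a conserved energy, and a periodic motion in every free homotopy class. Searching for one means solving an overdetermined system of partial differential equations on $T\C$. By Theorem~\ref{thm:1}, it is enough to search for a positive definite $k\times k$ matrix.

{\em Notation.} Manifolds are connected and without boundary, and all data are smooth. For a vector space $V$, $S^2V$ is the span of the products $a\odot b=(a\otimes b+b\otimes a)/2$, ordered as symmetric matrices. For a subspace $Y$, $V\odot Y$ is the span of the products with $b\in Y$. A symmetric bilinear form $B$ acts by $\langle B,a\odot b\rangle=B(a,b)$. For $X\in S^2V$ we write $P\cdot X=PXP^\top$ and $A*X=AX+XA^\top$. The derivative in the direction $u$ is $\partial_u$. We use the \emph{separation theorem} in this form: a subspace of $S^2V$ containing no nonzero positive semidefinite element is annihilated by a positive definite form.

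\section{Introductory example}\label{sec:ex0}

Consider the system with coordinates $(s,z)\in\mathbb T^2\times\R^2$, Lagrangian
\[
\mathcal L=\tfrac12\sum_{i=1}^2\big(e^{2\alpha z_i}\dot s_i^2+\dot z_i^2\big)+z_1+z_2,
\]
and control force $\sum_i u_i(dz_i+\partial_iU\,ds_i)$, where $U:\mathbb T^2\to\R$. The constraint $z=0$ is made invariant by $u_i=-(1+\alpha\dot s_i^2)$, and the reduced dynamics are
\begin{equation}\label{eq:ex}
\ddot s_i=-\partial_iU(s)\,(1+\alpha\dot s_i^2),\qquad i=1,2.
\end{equation}

{\bf Case 1:} $\alpha=0$, $U=U_1(s_1)+U_2(s_2)$. The system is mechanical, but it has many other Lagrangians. For any smooth $f_1,f_2\geq1$, one of them is
\[
\sum_{i=1}^2\Big(\int_0^{\dot s_i}(\dot s_i-v)f_i\big(\tfrac12v^2+U_i\big)\,dv-\int_0^{U_i}f_i(e)\,de\Big).
\]
Thus a Tonelli Lagrangian may grow arbitrarily fast, at unrelated rates in different directions.

{\bf Case 2:} $\alpha=1$, $U=\cos(s_1+s_2)$. Let $\ell(v)=v\arctan v-\frac12\log(1+v^2)$, so that $\ell''=1/(1+v^2)$. Then
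\[
L=\ell(\dot s_1)+\ell(\dot s_2)-U(s)
\]
is a Lagrangian of \eqref{eq:ex} with positive definite Hessian and linear growth. Its energy $\frac12\sum_i\log(1+\dot s_i^2)+U$ is proper, so all solutions are bounded. Yet the system is not mechanical. The nonzero Christoffel symbols are $\Gamma^i_{ii}=\partial_iU$, so the curvature satisfies $R(\partial_2,\partial_1)\partial_1=-\cos(s_1+s_2)\partial_1$. A curvature operator with a nonzero real eigenvalue is not skew for any Riemannian metric.

Case 2 shows that the theorem of~\cite{MMC} does not extend word for word to higher dimension. It prompts two questions.
\begin{enumerate}[Q1]
\item Can a system that is not mechanical have a Tonelli Lagrangian?
\item Which conditions on $\nabla$ and $F$ decide whether a Tonelli Lagrangian exists?
\end{enumerate}

\section{Preliminaries on Virtual Holonomic Constraints}

We recall the setting of~\cite{CCM}. Let $\mathcal Q$ be an $n$-dimensional Riemannian manifold with Levi-Civita connection $\nabla^{\mathcal Q}$, let $\mathcal P$ be a potential, and let the control accelerations span a distribution $\mathcal D$ of rank $n-k$. The motions of the control system are the curves with $\nabla^{\mathcal Q}_{\dot q}\dot q+\grad\mathcal P\in\mathcal D$.

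\begin{definition}[\cite{CCM}]
A {\bf regular VHC} of order $n-k$ is a closed embedded $k$-dimensional submanifold $\C\subset\mathcal Q$ such that $T_s\C\oplus\mathcal D_s=T_s\mathcal Q$ for all $s\in\C$.
\end{definition}

Let $\mathrm{pr}$ be the projection onto $T\C$ along $\mathcal D$. The motions that stay in $\C$ are the solutions of \eqref{eq:sys} with $\nabla_ab=\mathrm{pr}(\nabla^{\mathcal Q}_ab)$ and $F=-\mathrm{pr}(\grad\mathcal P)$. The connection $\nabla$ is torsion-free, and this is the only property we use. Set
\[
R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]},\qquad Na=\nabla_aF.
\]
A subbundle of $T\C$ is {\bf parallel} if parallel transport preserves it, and {\bf invariant} if $N$ preserves it as well. A parallel subbundle, or a quotient of two, is {\bf Euclidean} if it has a parallel positive definite metric. Equivalently, the holonomy group acts on it as a bounded group.

At a given point, $H$ denotes the holonomy group and $\h$ the Lie algebra of its closure. For a path $\gamma$ leaving that point, $R^\gamma$ and $N^\gamma$ are the tensors $R$ and $N$ at the end of $\gamma$, transported back. By the Ambrose--Singer theorem~\cite{KN}, the operators $R^\gamma(a,b)$ span the Lie algebra of $H$. In particular they lie in $\h$.

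\section{Main Results}

\begin{definition}
A smooth function $L:T\C\to\R$ is a {\bf Lagrangian} of \eqref{eq:sys} if every solution of \eqref{eq:sys} satisfies its Euler--Lagrange equation. System~\eqref{eq:sys} is
\begin{enumerate}[(a)]
\item {\bf Tonelli} if it has a Lagrangian such that $\partial^2L/\partial v^2$ is positive definite everywhere and, for each $s$, $L(s,v)/|v|\to\infty$ as $|v|\to\infty$;
\item {\bf mechanical} if it has a Lagrangian $\frac12M(v,v)-U(s)$, where $M$ is a Riemannian metric.
\end{enumerate}
\end{definition}

{\bf Inverse Lagrangian Problem (ILP).} {\em Characterize the pairs $(\nabla,F)$ for which \eqref{eq:sys} is Tonelli.}

Fix $s_0\in\C$ and an inner product $M_0$ on $T_{s_0}\C$. For a path $\gamma:[0,1]\to\C$ leaving $s_0$, let the {\bf virtual mass} $\tilde M_\gamma(t)$ be the parallel transport of $M_0$, and let the {\bf virtual potential} be $\tilde U_\gamma=-\int_0^1\tilde M_\gamma(F,\dot\gamma)\,dt$.

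\begin{theorem}[{\bf Solution to ILP -- Part 1}]\label{thm:1}
Let $\C$ be compact, of any dimension. The following statements are equivalent.
\begin{enumerate}[(i)]
\item System~\eqref{eq:sys} is Tonelli.
\item System~\eqref{eq:sys} is mechanical.
\item For some inner product $M_0$, every loop $\gamma$ at $s_0$ satisfies $\tilde M_\gamma(1)=M_0$ and $\tilde U_\gamma=0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:known}
Statement (ii) means that $\nabla M=0$ and $M(F,\cdot)=-dU$ for some $M$ and $U$, and this is plainly equivalent to (iii). That characterization of mechanical systems is in~\cite{CCM}. Since mechanical Lagrangians are Tonelli, the new content is (i)$\Rightarrow$(ii).
\end{remark}

\begin{definition}
A {\bf linear mode} is a nonzero parallel subbundle $Y$ such that, for some constant $\lambda$, $R(a,y)=0$ and $Ny=\lambda y$ for all $a\in T_s\C$, $y\in Y_s$ and $s\in\C$.
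\end{definition}

\begin{theorem}[{\bf Solution to ILP -- Part 2}]\label{thm:2}
Let $\C$ be simply connected, not necessarily compact. Statements (i)--(iii) are equivalent under either of the following assumptions.
\begin{enumerate}[(a)]
\item System~\eqref{eq:sys} has no linear mode.
\item $\C$, $\nabla$ and $F$ are real-analytic, and $F$ vanishes at some point.
\end{enumerate}
\end{theorem}

\begin{remark}
In (b) the Lagrangian need only be smooth. We make no claim about noncompact constraints outside Theorem~\ref{thm:2}, and we do not classify Lagrangians that fail to be superlinear.
\end{remark}

{\sc Outline of the proofs.}
\begin{enumerate}[Step 1]
\item In Section~\ref{sec:lift} we show that the energy, viewed as a density on a tangent space, obeys a conservation law with small flux. Sorting directions by the growth of $L$ then gives a flag of parallel subbundles with Euclidean quotients.
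\item In Section~\ref{sec:slow} we show that the subbundle of slowest growth is invariant, and we locate its curvature.
\item In Section~\ref{sec:means} we build from the energy a function on $S^2T_s\C$ that is transported exactly along every path. It lets us combine curvature identities from different points.
\item In Section~\ref{sec:proofs} we split off slow subbundles until $T\C$ is exhausted, and choose a parallel metric for which $F$ is a gradient.
\end{enumerate}

\section{Lift of ILP to a Tangent Space}\label{sec:lift}

From now on $L$ is a Tonelli Lagrangian of \eqref{eq:sys}. The system is time-reversible, so we may replace $L$ by $\frac12(L(s,v)+L(s,-v))$ and assume that $L$ is even in $v$. By convexity and Dini's theorem, superlinearity is uniform over compact subsets of $\C$. Define
\[
p=\partial L/\partial v,\qquad g=\partial^2L/\partial v^2,\qquad E=p(v)-L,
\]
so that $\partial_uE=g(u,v)$. We write $g_0$ for $g$ at $v=0$. When working in one tangent space $V$, we subtract a constant from $L$ so that $L(0)=0$. Then $L,E\geq0$ on $V$. The symbol $\nabla_w$ denotes the derivative along a curve with velocity $w$, with all vector arguments, including $v$, kept parallel.

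\begin{lemma}\label{lem:id}
Along any solution, $g(u,w)$ is constant when $u,w$ are parallel. Moreover,
\begin{gather}
\nabla_wE+g(w,F)=0,\label{eq:master}\\
\partial_{R(a,b)v}E=g(Na,b)-g(a,Nb).\label{eq:curv}
\end{gather}
\end{lemma}
\begin{proof}
The Euler--Lagrange equation reads $(\nabla_vp)(w)+g(F,w)=\nabla_wL$. Applying $\partial_u$ gives
\[
(\nabla_up)(w)-(\nabla_wp)(u)+(\nabla_vg+\partial_Fg)(u,w)=0.
\]
The part symmetric in $u,w$ is the first claim. The skew part says that $(\nabla_up)(w)$ is symmetric. Hence $\nabla_wE=(\nabla_vp)(w)-\nabla_wL=-g(F,w)$. Next, $([\nabla_a,\nabla_b]-\nabla_{[a,b]})E=-\partial_{R(a,b)v}E$. Substituting \eqref{eq:master} gives \eqref{eq:curv}, because $(\nabla_ag)(b,F)=\partial_F(\nabla_ap)(b)$ is symmetric in $a,b$.
\end{proof}

We record some consequences of convexity, all uniform over compact subsets of $\C$. Fenchel's inequality is
\begin{equation}\label{eq:fenchel}
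p_v(u)\leq E(v)+L(u).
\end{equation}
Taking $|u|=1/\epsilon$, we find for each $\epsilon>0$ a constant $C_\epsilon$ such that
\begin{equation}\label{eq:flux}
|p|\leq\epsilon E^\epsilon,\qquad E^\epsilon:=E+C_\epsilon.
\end{equation}
Superlinearity gives $|p|\to\infty$, so $E\to\infty$ as $|v|\to\infty$. For $x\in V$ put $E_x=E-p(x)$. For $r>0$,
\begin{equation}\label{eq:radial}
\frac{d}{dr}\frac{L(x+rv)}{r}=\frac{E_x(x+rv)}{r^2},\qquad \frac{d}{dr}E_x(x+rv)=r\,g(v,v)\geq0.
\end{equation}
For bounded $x$, \eqref{eq:flux} gives
\begin{equation}\label{eq:Ex}
\tfrac23E-O(1)\leq E_x\leq\tfrac43E+O(1).
\end{equation}
Monotonicity along rays from $2x-x'$ then yields, for bounded $x,x'$ and all $v$,
\begin{equation}\label{eq:shift}
E(v+x)\leq2E(2v+x')+O(1).
\end{equation}

\begin{lemma}\label{lem:transport}
Let $\rho\geq0$ and $J$ be smooth on $[0,T]\times\R^d$, with $\partial_t\rho+\dv J\leq0$ and $|J|\leq(r/T)\rho$. Then $\int_{|y|\leq r}\rho(T,y)\,dy\leq\int_{|y|\leq2r}\rho(0,y)\,dy$.
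\end{lemma}
\begin{proof}
By the divergence theorem, the integral of $\rho(t,\cdot)$ over $|y|\leq2r-rt/T$ is nonincreasing in $t$.
\end{proof}

For $c>0$, let $\|\cdot\|_c$ be the norm on $T_s\C$ with unit ball $\{L(s,v)-L(s,0)\leq c\}$. When $L(0)=0$, convexity gives
\begin{equation}\label{eq:gauge}
L(v)\geq c\,(\|v\|_c-1).
\end{equation}

\begin{lemma}\label{lem:parallel}
Let $\kappa=2^{k+5}$, and let $P$ be parallel transport along a path. For all sufficiently large $c$, $\|Pv\|_c\leq\kappa\|v\|_c$ for all $v$.
\end{lemma}
\begin{proof}
Identify the tangent spaces along the path $\gamma$ by parallel transport, and mark functions on the final space by a prime. Equation~\eqref{eq:master} becomes
\[
\partial_tE+\dv_v\big(p(F)\,\dot\gamma\big)=0.
\]
For small $\epsilon$, \eqref{eq:flux} and Lemma~\ref{lem:transport} give, for every $v$,
\[
\int_{|x|\leq1}(E')^\epsilon(2v+x)\,dx\leq\int_{|x|\leq2}E^\epsilon(2v+x)\,dx.
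\]
Using \eqref{eq:shift} on both sides, $E'(v)\leq2^{k+2}E(4v)+O(1)$. Integrating along rays with \eqref{eq:radial}, $L'(v)\leq2^{k+2}L(4v)+O(|v|)$ for large $v$. By convexity, $L(\kappa v)\geq2^{k+3}L(4v)-O(1)$. Superlinearity now gives $L(\kappa v)-L'(v)\to\infty$, which implies the claim.
\end{proof}

Until the end of Proposition~\ref{prop:modes} we fix a decomposition
\begin{equation}\label{eq:decomp}
T\C=W^\circ\oplus W,\qquad W^\circ,W\text{ invariant},\quad W^\circ\text{ Euclidean},\quad W\neq0.
\end{equation}
The choice $W^\circ=0$ is allowed.

\begin{lemma}\label{lem:flag}
There are parallel subbundles $0=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_l=W$ with Euclidean quotients $W_i/W_{i-1}$, and sequences $c_j\to\infty$ and $r_{1,j}\geq\dots\geq r_{l,j}\to\infty$, with the following property. At each point and for large $j$, the norms $r_{i,j}\|\cdot\|_{c_j}$ on $W_i$ are within a factor $\kappa$ of norms that converge to a seminorm with kernel $W_{i-1}$.
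\end{lemma}
\begin{proof}
Work at one point, with an auxiliary inner product. Take any $c_j\to\infty$ and rescale $\|\cdot\|_{c_j}$ so that its maximum on the unit sphere of $W$ is $1$. A subsequence converges to a nonzero seminorm. By Lemma~\ref{lem:parallel}, every $h\in H$ expands this seminorm by at most $\kappa$. So its kernel is $H$-invariant, and $H$ is bounded on the quotient. Repeat the construction on the kernel until the kernel is zero. Lemma~\ref{lem:parallel}, applied in both directions, carries the conclusion to other points.
\end{proof}

We call $W_1$ the {\bf slow subbundle} and measure its vectors with a parallel metric. Write $\|\cdot\|_j=\|\cdot\|_{c_j}$ and $r_j=r_{1,j}$. At each point,
\begin{equation}\label{eq:slow}
C^{-1}|y|\leq r_j\|y\|_j\leq C|y|\quad(y\in W_1,\ j\text{ large}),\qquad \liminf_jr_j\|z\|_j>0\quad(0\neq z\in W).
\end{equation}
Superlinearity gives $r_j=o(c_j)$. The next lemma converts bounds on the energy into bounds on these norms.

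\begin{lemma}\label{lem:compare}
Let $V$ be a tangent space and $C_0\geq1$. There is $C_1$ with the following property. Let $\mu,\nu$ be compactly supported probability measures on pairs $(x,v)\in V\times V$, with $v\in W_1$ and $|v|\leq C_0$ on the support of $\nu$. Suppose that
\[
\int E(x+rv)\,d\mu\leq C_0\int E(x+rv)\,d\nu+O(1)
\]
as $r\to\infty$ along an arithmetic progression. Then $\limsup_jr_j\int\|v\|_j\,d\mu\leq C_1$.
\end{lemma}
\begin{proof}
For large $r$, the interval $[r,2r]$ meets the progression. So \eqref{eq:Ex} and the monotonicity in \eqref{eq:radial} give
\[
\int E_x(x+rv)\,d\mu\leq2C_0\int E_x(x+2rv)\,d\nu+O(1)
\]
for all large $r$. Integration with \eqref{eq:radial} gives the same inequality for $L$, with error $O(r)$. By convexity, $2L(rv/2)\leq L(x+rv)+O(1)$ and $2L(x+2rv)\leq L(4rv)+O(1)$. Hence
\[
\int L(rv/2)\,d\mu\leq C_0\int L(4rv)\,d\nu+O(r).
\]
By \eqref{eq:slow} there is $\delta=\delta(C_0)>0$ such that, for $r=\delta r_j$, the right side is at most $C_0c_j+o(c_j)$. Applying \eqref{eq:gauge} on the left gives the claim with $C_1=2(C_0+1)/\delta$.
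\end{proof}

\section{The Slow Subbundle}\label{sec:slow}

By Lemma~\ref{lem:flag} and \eqref{eq:decomp}, every $A\in\h$ has purely imaginary spectrum and is skew on $W_1$ and on $W^\circ$. In this section $V$ is the tangent space at an arbitrary point, and bundles stand for their fibres there.

\begin{lemma}\label{lem:semisimple}
Let $A\in\h$. Suppose that $\partial_{Av}E\leq\sum_ig(u_i,y_i)$ for all $v\in V$, with finitely many fixed $u_i\in V$ and $y_i\in W_1$. Then $A$ is semisimple.
\end{lemma}
\begin{proof}
Otherwise $A|_W$ has a nontrivial Jordan block with imaginary eigenvalue. Taking a real or imaginary part of a generalized eigenvector, we find $x\in W$, $0\neq z\in W$ and $\tau>0$ with $e^{tA}x=x+tz$ for $t\in\tau\mathbb Z$.

Fix $\Lambda>0$. For $y\in W_1$, evaluate $E$ and $p$ at $e^{tA}(x+y)$ and set
\[
\rho(t,y)=E^\epsilon,\qquad J(t,y)=-\sum_ip(u_i)\,e^{-tA}y_i\in W_1.
\]
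The hypothesis says that $\partial_t\rho+\dv_yJ\leq0$. Since $e^{tA}$ is orthogonal on $W_1$, \eqref{eq:flux} gives $|J|\leq\rho/\Lambda$ for small $\epsilon$. Lemma~\ref{lem:transport} with $T=\Lambda r\in\tau\mathbb N$ yields
\[
\mean_{|y|\leq1}E\big(x+r(\Lambda z+y)\big)\leq2^k\mean_{|y|\leq1}E(x+2ry)+O(1).
\]
By Lemma~\ref{lem:compare} and Jensen's inequality, $\Lambda\limsup_jr_j\|z\|_j\leq C_1$, where $C_1$ does not depend on $\Lambda$. This contradicts \eqref{eq:slow}.
\end{proof}

\begin{lemma}\label{lem:bianchi}
Let $W'\subset W''$ be parallel with Euclidean quotient. If $a\in W''$ and $b\in W'$, then $R(a,b)W''\subset W'$.
\end{lemma}
\begin{proof}
Let $(\cdot,\cdot)$ be the metric of the quotient, pulled back to $W''$. For $a,u\in W''$ the Bianchi identity gives $R(a,b)u-R(u,b)a=R(a,u)b\in W'$. So $(R(a,b)u,u')$ is symmetric in $a,u$ and skew in $u,u'$. A trilinear form with these symmetries is zero.
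\end{proof}

\begin{proposition}\label{prop:invariant}
The slow subbundle $W_1$ is invariant.
\end{proposition}
\begin{proof}
Let $y\in W_1$, and let $W_i$ be the smallest member of the flag containing all the vectors $N^qy$. Suppose that $i>1$, and let $q\geq1$ be the least integer with $a:=N^qy\notin W_{i-1}$. Set
\[
u=N^{2q}y,\qquad A=\sum_{t=0}^{q-1}R(N^{2q-1-t}y,N^ty).
\]
The corresponding identities \eqref{eq:curv} telescope to
\begin{equation}\label{eq:telescope}
\partial_{Av}E=g(u,y)-g(a,a).
\end{equation}
By Lemma~\ref{lem:semisimple}, $A$ is semisimple, so it is skew for some inner product on $W_i$. Use this inner product, and let $I\in S^2W_i$ be its identity matrix. By Lemma~\ref{lem:bianchi}, $AW_i\subset W_{i-1}$. Therefore $a=a_0+a_1$, with $Aa_0=0$, $a_1\in W_{i-1}$ and $a_0\notin W_{i-1}$.

Let $d=\dim W_i$ and $\rho=\delta r_{i,j}$, with $\delta>0$ so small that $\rho\|e\|_j\leq|e|/(4d)$ on $W_i$ for large $j$. Put $X=\rho^2(I+\Lambda^2a_0\otimes a_0)$. Let $G$ be the mean of $g|_{W_i\times W_i}$ over the ellipsoid $\{X^{1/2}\omega:\omega\in W_i,\ |\omega|\leq1\}$. The flow $e^{tA}$ preserves this ellipsoid and its volume, so \eqref{eq:telescope} gives
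\begin{equation}\label{eq:G}
G(a,a)=G(u,y).
\end{equation}
By the divergence theorem, with $v=X^{1/2}\omega$,
\[
G(e,e')=d\mean_{|\omega|=1}\,p(e)\,(\omega,X^{-1/2}e'),\qquad \Pi:=\langle G,X\rangle=d\mean_{|\omega|=1}\,(E+L).
\]
Since $a_0\notin W_{i-1}$, we can fix $\Lambda$ so large that $\mean_{|\omega|=1}\|v\|_j\geq2$ for large $j$. Then $\Pi\geq dc_j$ by \eqref{eq:gauge}. Inequality~\eqref{eq:fenchel} gives $|p(e)|\leq\|e\|_j(E+c_j)$, so
\begin{equation}\label{eq:Gbound}
\rho^2|G(e,e')|\leq2\Pi\,\rho\|e\|_j\,|e'|.
\end{equation}
In particular $\rho^2\tr G\leq\Pi/2$, and hence $\Lambda^2\rho^2G(a_0,a_0)\geq\Pi/2$. On the other hand, \eqref{eq:G} gives $G(a_0,a_0)\leq2G(y,u)+2G(a_1,a_1)$. Since $y,a_1\in W_{i-1}$, \eqref{eq:Gbound} shows that $\rho^2G(a_0,a_0)=o(\Pi)$ as $j\to\infty$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:image}
Let $Y\subset W_1$ be invariant. Then $R(a,y)V\subset Y$ for all $a\in V$ and $y\in Y$.
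\end{proposition}
\begin{proof}
Fix $y$ and put $T_a=R(a,y)$. By \eqref{eq:curv} and Lemma~\ref{lem:semisimple}, $T_a$ is semisimple. By the Bianchi identity, $T_ab\equiv T_ba$ modulo $Y$. Write the flag $Y\subset W_1\subset\dots\subset W_l\subset V$ as $Y_0\subset Y_1\subset\cdots$. We prove the claim for $a\in Y_i$ by induction on $i$.

For $i=0$ it follows from the symmetry just noted. For $i>0$, the symmetry gives $T_aV\subset Y_i$, Lemma~\ref{lem:bianchi} gives $T_aY_i\subset Y_{i-1}$, and the symmetry with the induction hypothesis gives $T_aY_{i-1}\subset Y$. So $T_a$ is both nilpotent and semisimple on $V/Y$, and it vanishes there.
\end{proof}

\section{Spherical Means of the Energy}\label{sec:means}

Fix $s_0\in\C$, $V=T_{s_0}\C$, and an odd integer $m\in\{k+2,k+3\}$. For $X\geq0$ in $S^2V$, choose $\Xi:\R^m\to V$ with $\Xi\Xi^\top=X$. Let $\Sm f(X)$ be the mean of $f(\Xi\omega)$ over the unit sphere of $\R^m$. For $X>0$, this is the integral of $f$ against the density
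\begin{equation}\label{eq:density}
\mathrm{const}\cdot(\det X)^{-1/2}\big(1-v^\top X^{-1}v\big)^{(m-k-2)/2}\quad\text{on }\{v^\top X^{-1}v<1\}.
\end{equation}
Let $D\phi(X)=\frac{d}{dr}\phi(r^2X)|_{r=1}$, and define on $\{X>0\}$
\[
Q(D)=(D+1)(D+3)\cdots(D+m-2),\qquad \bar E=\Sm E,\qquad \E=Q(D)\bar E.
\]

\begin{lemma}\label{lem:kirchhoff}
For $A\in\mathrm{End}\,V$ and $\sigma\in S^2V$,
\[
Q(D)\,\Sm\big(\partial_{Av}E+\tfrac12\langle g,\sigma\rangle\big)=\partial_{A*X+\sigma}\,\E.
\]
\end{lemma}
\begin{proof}
The term in $A$ follows from $\Sm(f\circ P)(X)=\Sm f(P\cdot X)$. For the term in $\sigma$ we use
\[
\Sm\langle\partial^2f,\sigma\rangle=2(D+m)\,\partial_\sigma\Sm f.
\]
It suffices to check this on powers of linear forms $\xi$, whose span is dense in $C^\infty(V)$. Odd powers give zero on both sides. For even powers, $\Sm(\xi^{2i})=b_iX(\xi,\xi)^i$ with $(m+2i-2)b_i=(2i-1)b_{i-1}$, and the identity follows. Now take $f=L$. Since $\partial_\sigma D=(D+2)\partial_\sigma$, we have $Q(D)(D+m)\partial_\sigma=\partial_\sigma Q(D)(D-1)$. Finally, $(D-1)\Sm L=\bar E$.
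\end{proof}

Let $\gamma$ be a path leaving $s_0$. Identify the tangent spaces along it with $V$ by parallel transport, and let $\E_t$ be the function $\E$ built at $\gamma(t)$. By \eqref{eq:master} and Lemma~\ref{lem:kirchhoff}, $\partial_t\E_t+2\partial_{\dot\gamma\odot F}\E_t=0$. Hence
\begin{equation}\label{eq:exact}
\E_t\big(X+\sigma_\gamma(t)\big)=\E(X),\qquad \sigma_\gamma(t)=2\int_0^t\dot\gamma\odot F\,dt',
\end{equation}
as long as the argument stays positive definite. This holds on the whole path for \emph{large} $X$, by which we mean all $X$ greater than some fixed element of $S^2V$.

Let $\g$ be the Lie algebra of affine vector fields $X\mapsto A*X+\sigma$, with $A\in\h$, that annihilate $\E$ for large $X$. We write its elements as $(A,\sigma)$. Applying \eqref{eq:curv} and Lemma~\ref{lem:kirchhoff} at the end of $\gamma$, and then \eqref{eq:exact}, we obtain
\begin{equation}\label{eq:element}
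\Big(R^\gamma(a,b),\ 2a\odot N^\gamma b-2N^\gamma a\odot b+R^\gamma(a,b)*\sigma_\gamma(1)\Big)\in\g.
\end{equation}
For loops, \eqref{eq:exact} says that each $h\in H$ has a $\tau\in S^2V$ with $\E(h\cdot X+\tau)=\E(X)$ for large $X$. Therefore $\g$ is preserved by
\begin{equation}\label{eq:Ad}
(A,\sigma)\mapsto\big(hAh^{-1},\ h\cdot\sigma-(hAh^{-1})*\tau\big).
\end{equation}
The function $\E$ need not be positive. The next lemma shows that it nevertheless controls $\bar E$.

\begin{lemma}\label{lem:inversion}
There are $\chi\in C_c^\infty(0,\infty)$ and $\delta,C_0>0$, depending only on $k$, such that for every $X>0$:
\begin{enumerate}[(a)]
\item $\bar E(X)\leq\int\chi(r)\,\E(r^2X)\,dr/r$.
\item If $P\in GL(V)$, $-\delta X\leq\sigma\leq\delta X$, and $\E(P\cdot X')=\E(X'-\sigma)$ for all $X'\geq4\delta X$, then $\bar E(P\cdot X)\leq C_0\bar E(C_0X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
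(a) The function $f(\theta)=\bar E(e^{2\theta}X)$ is nonnegative and nondecreasing. Any test function $\psi$ orthogonal to $e^{-\theta},e^{-3\theta},\dots,e^{-(m-2)\theta}$ equals $Q(-\partial_\theta)$ applied to a test function, which we call $\chi(e^\theta)$. The right side of (a) is then $\int\psi f\,d\theta$. Take $\psi=\psi_+-\psi_-$, where $\psi_+\geq0$ has integral $2$ and support in $[\Theta,\Theta+1]$, and $\psi_-$ is a test function supported in $[-1,0]$ with the same moments. These moments are $O(e^{-\Theta})$, so for large $\Theta$ we can arrange $\int|\psi_-|\leq1$. Then $\int\psi f\geq2f(0)-f(0)$.

(b) Choose coordinates in which $X=I$. By \eqref{eq:density} and $E\geq0$,
\begin{equation}\label{eq:dominate}
2X_1\leq X_2\leq C'X_1\quad\Longrightarrow\quad\bar E(X_1)\leq C(C',k)\,\bar E(X_2).
\end{equation}
Apply (a) at $P\cdot X'$, and average over $X'$ with a fixed smooth probability density supported in $\{2I<X'<3I\}$. With \eqref{eq:dominate}, this gives
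\[
\bar E(P\cdot I)\leq\int\chi_1(X')\,\E(P\cdot X')\,dX'
\]
for a fixed test function $\chi_1$ on $\{X'>0\}$. Choose $\delta$ so that $X'\geq4\delta I$ on its support. By hypothesis, the integral equals $\int\chi_1(X'+\sigma)\,Q(D)\bar E(X')\,dX'$. After integration by parts, it is at most a constant times the maximum of $\bar E$ on a fixed compact subset of $\{X'>0\}$. Conclude with \eqref{eq:dominate}.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $(A,\Sigma+A*X_0)\in\g$, where $e^{tA}$ is bounded for $t\in\R$, $A*\Sigma=0$ and $\Sigma\geq0$. Then $\Sigma=0$.
\end{lemma}
\begin{proof}
The flow of this vector field is $X\mapsto e^{\theta A}\cdot(X+X_0)-X_0+\theta\Sigma$. Choose $X_1>0$ with $A*X_1=0$. For $t\geq0$ and $r\in\operatorname{supp}\chi$, flow backward from $r^2(X_1+t\Sigma)$ for time $r^2t$. If $X_1$ is large enough, the trajectory stays where the field annihilates $\E$, and it ends in a compact set independent of $t$ and $r$. By Lemma~\ref{lem:inversion}(a), $\bar E(X_1+t\Sigma)$ is bounded as $t\to\infty$. Since $E\to\infty$ at infinity, $\Sigma=0$.
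\end{proof}

\begin{lemma}\label{lem:shear}
Let $Y\subset W_1$ be parallel, and let $(A,\sigma)\in\g$ satisfy $AV\subset Y$ and $\sigma\in V\odot Y$. Then $A$ is semisimple.
\end{lemma}
\begin{proof}
Since $A|_Y$ is skew, $Y$ has a complement $Y'$ in $V$ with $AY'\subset\ker(A|_Y)$. It suffices to show that $AY'=0$. Extend the metric of $Y$ so that $Y'\perp Y$. For $\Lambda,K,r\geq1$ set
\[
X=K^2(I_{Y'}+r^2I_Y),\qquad t=\Lambda r,\qquad \sigma_\theta=\int_0^\theta e^{-\theta'A}\cdot\sigma\,d\theta'.
\]
The flow of $(A,\sigma)$ is $X'\mapsto e^{\theta A}\cdot(X'+\sigma_\theta)$. Use the norm $|X^{-1/2}v|$ on $V$, and let $0\leq\theta\leq t$. Then $e^{\pm\theta A}$ has norm $O(\Lambda)$. For fixed $u\in V$ and $y\in Y$, the vectors $e^{-\theta A}u$ and $e^{-\theta A}y$ have norms $O(\Lambda/K)$ and $O(1/(Kr))$. Hence
\[
\pm\sigma_\theta\leq C\Lambda^2K^{-2}X,\qquad e^{\theta A}\cdot X\geq C^{-1}\Lambda^{-2}K^2I,
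\]
with $C$ independent of $\Lambda,K,r$.

Given $\Lambda$, choose $K$ so large that $\pm\sigma_\theta\leq\delta X$, and that $(A,\sigma)$ annihilates $\E$ at all points $\geq2\delta\,e^{\theta A}\cdot X$. Flowing from $X'-\sigma_t$ for time $t$, we get $\E(e^{tA}\cdot X')=\E(X'-\sigma_t)$ for all $X'\geq4\delta X$. By Lemma~\ref{lem:inversion}(b), $\bar E(e^{tA}\cdot X)\leq C_0\bar E(C_0X)$ for every $r\geq1$.

Let $x+y\in Y'\oplus Y$ be distributed with the density \eqref{eq:density} for the identity matrix. This distribution is invariant under rotations of $Y$, so the last inequality reads
\[
\mean E\big(Kx+Kr(\Lambda Ax+y)\big)\leq C_0\mean E\big(\sqrt{C_0}\,(Kx+Kry)\big).
\]
Apply Lemma~\ref{lem:compare} with $Kr$ as the parameter. With \eqref{eq:slow}, it bounds $\mean|\Lambda Ax+y|$ independently of $\Lambda$. So $AY'=0$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

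By Proposition~\ref{prop:invariant}, $W_1$ contains a minimal nonzero invariant subbundle $Y$, which is Euclidean. We fix one and look for an invariant complement.

\begin{proposition}\label{prop:split}
At least one of the following holds.
\begin{enumerate}[(a)]
\item $Y$ has an invariant complement in $T\C$.
\item $Y$ is a linear mode with some constant $\lambda$, and $Z\cap Y=0$, where $Z$ is the smallest parallel subbundle containing the image of $N-\lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
The pairs $(A,\sigma)\in\g$ with $AV\subset Y$ and $\sigma\in V\odot Y$ form a subalgebra preserved by \eqref{eq:Ad}. Their linear parts form a subalgebra $\kk\subset\h$ normalized by $H$. By \eqref{eq:element} and Proposition~\ref{prop:image}, $R^\gamma(a,y)\in\kk$ for all $a\in V$ and $y\in Y$.

By Lemma~\ref{lem:shear}, all elements of $\kk$ are semisimple. If one of them vanishes on $Y$, its square is zero, so it is zero. Thus $\kk$ embeds in $\mathfrak{so}(Y)$. It is therefore reductive, and its centre consists of semisimple operators. Such an algebra acts completely reducibly~\cite[Ch.~I, \S6]{Bou}. Hence
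\[
V=\kk V\oplus V_0,\qquad \kk V\subset Y,\qquad V_0=\{a:\kk a=0\}.
\]
Both summands are $H$-invariant, and $\kk$ generates a bounded group.

Let $a\in V_0$ and $y,y'\in Y$. Since $R^\gamma(y,y')a=0$, the Bianchi identity shows that $R^\gamma(a,y)y'$ is symmetric in $y,y'$. As in Lemma~\ref{lem:bianchi}, $R^\gamma(a,y)$ then vanishes on $Y$, and so it is zero. By \eqref{eq:element}, $(0,a\odot N^\gamma y-N^\gamma a\odot y)\in\g$. Lemma~\ref{lem:drift} with $A=0$ and the separation theorem provide a positive definite form $\beta$ such that
\begin{equation}\label{eq:beta}
\beta(N^\gamma a,y)=\beta(a,N^\gamma y)\qquad\text{for all }\gamma,\ a\in V_0,\ y\in Y.
\end{equation}

Let $\mathcal B$ be the space of $\kk$-invariant bilinear forms on $V\times Y$ that are symmetric on $Y\times Y$ and satisfy \eqref{eq:beta}. The closure of $H$ preserves the conditions \eqref{eq:beta}. So $\mathcal B$ is $H$-invariant and, by averaging over the group generated by $\kk$, it contains a form $\beta$ that is positive definite on $Y$. Let $\mathcal B_0\subset\mathcal B$ consist of the forms vanishing on $Y\times Y$.

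{\em Case 1: $\mathcal B_0=0$.} Then $\mathcal B$ embeds in the forms on $Y$, so $H$ is bounded on $\mathcal B$. After averaging, $\beta$ is $H$-invariant. The space $Y^c=\{a:\beta(a,Y)=0\}$ is an $H$-invariant complement of $Y$. Since $\kk Y^c\subset Y\cap Y^c=0$, it lies in $V_0$. By \eqref{eq:beta} it is preserved by every $N^\gamma$. Thus (a) holds.

{\em Case 2: $\mathcal B_0\neq0$.} Since $V=V_0+Y$, each $\phi\in\mathcal B_0$ satisfies \eqref{eq:beta} for all $a\in V$ and vanishes on $V\times\kk V$. The space $\{y\in Y:\phi(V,y)=0\text{ for all }\phi\in\mathcal B_0\}$ therefore defines a proper invariant subbundle of $Y$ that contains $\kk V$. By minimality it is zero. Hence $\kk=0$, $V_0=V$, and $R(a,y)=0$ everywhere.

View $\mathcal B$ and $\mathcal B_0$ as parallel bundles. Differentiating \eqref{eq:beta} along paths shows that it also holds with $\nabla_wN$ in place of $N$. For $y\in Y$, the Ricci identity gives
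\[
(\nabla_yN)a=(\nabla_aN)y+R(y,a)F=(\nabla_aN)y\in Y.
\]
So $\phi(a,(\nabla_yN)y')=\phi((\nabla_yN)a,y')=0$ for all $\phi\in\mathcal B_0$, and therefore $(\nabla_yN)Y=0$. The same identity for $\beta$ now gives $\beta((\nabla_yN)a,Y)=0$, so $(\nabla_aN)y=0$. Thus $N|_Y$ is parallel. It is symmetric for $\beta$, so its eigenvalues are real constants, and by minimality $N|_Y=\lambda$. Finally, \eqref{eq:beta} gives $\beta(Z,Y)=0$, so $Z\cap Y=0$. Thus (b) holds.
\end{proof}

\begin{proposition}\label{prop:modes}
Suppose that $\C$ is compact, or that the hypotheses of Theorem~\ref{thm:2} hold. Then $Y$ has an invariant complement in $T\C$.
\end{proposition}
\begin{proof}
We need only treat alternative (b) of Proposition~\ref{prop:split}, which cannot occur under assumption (a) of Theorem~\ref{thm:2}. A bar denotes projection to $T\C/Z$. We have $\nabla_w\bar F=\lambda\bar w$.

{\em Compact case.} The energy is proper and conserved, so solutions are defined and bounded for all time. Let $y(t)\in Y$ be parallel along a solution, and put $\psi=g(\dot s,y)$. By \eqref{eq:curv}, $g(Na,y)=\lambda g(a,y)$. Lemma~\ref{lem:id} then gives
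\[
\dot\psi=g(F,y),\qquad\ddot\psi=\lambda\psi.
\]
The function $\psi$ is bounded on $\R$. If $\lambda>0$, then $\psi\equiv0$, which is false when $\dot s(0)=y(0)\neq0$.

If $\lambda=-\omega^2<0$, start a solution with velocity $y\in Y$. In a parallel frame along it, $\bar F(t)=\bar F(0)\cos\omega t-\omega\bar y\sin\omega t$. At time $\pi/(2\omega)$, $\bar F$ is the image of a vector of $Y$ of length $\omega|y|$. Since $Y$ embeds in $T\C/Z$ and $|y|$ is arbitrary, $\bar F$ is unbounded. This contradicts compactness.

So $\lambda=0$, and boundedness of $\psi$ forces $g(F,y)=0$ on all of $T\C$. Apply $\partial_u\partial_y$ to \eqref{eq:master} at $v=0$:
\[
(\nabla_wg_0)(u,y)=-\partial_u\partial_w\,g(F,y)=0.
\]
Hence the $g_0$-orthogonal complement of $Y$ is parallel. It is invariant because $N$ is $g_0$-symmetric, by \eqref{eq:curv} at $v=0$.

{\em Analytic case.} Choose $s_0$ with $F(s_0)=0$. For an analytic path $\gamma$, let $(A_t,\sigma_t)$ be the element \eqref{eq:element} associated with $\gamma|_{[0,t]}$. For fixed $X>0$, the number $\partial_{A_t*X+\sigma_t}\E(X)$ is analytic in $t$. It vanishes for small $t$ by \eqref{eq:exact}, hence for all $t$. By approximation of paths, every element $(A,\sigma)$ of the form \eqref{eq:element} annihilates $\E$ on all of $\{X>0\}$.

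By Lemma~\ref{lem:kirchhoff}, the even function $f=\partial_{Av}E+\frac12\langle g,\sigma\rangle$ satisfies $Q(D)\Sm f=0$. The operator $Q(D)\Sm$ is injective on homogeneous polynomials of even degree, as one sees at tensors $X$ of rank one. So $f$ vanishes to infinite order at $v=0$. Taking $b=y\in Y$ in \eqref{eq:element}, we see that $g(z,y)$ vanishes to infinite order at $0$ for all $z\in Z$.

For arbitrary $a,b$ we claim that $\sigma\in V\odot Z$. Indeed,
\[
a\odot N^\gamma b-N^\gamma a\odot b=a\odot(N^\gamma-\lambda)b-(N^\gamma-\lambda)a\odot b.
\]
Also, $F(s_0)=0$ and $\nabla_w\bar F=\lambda\bar w$. So $\sigma_\gamma(1)$ projects to $\lambda^{-1}\bar F\otimes\bar F$ evaluated at $\gamma(1)$, or to zero if $\lambda=0$, and $R(a,b)\bar F=0$. This proves the claim. Consequently, for $u\in V$ and $y\in Y$,
\[
0=\partial_u\partial_yf(0)=g_0(Au,y)+g_0(u,Ay).
\]
Since $\C$ is simply connected, $H$ is connected. By the Ambrose--Singer theorem it preserves $g_0|_{V\times Y}$. The $g_0$-orthogonal complement of $Y$ at $s_0$ therefore extends to a parallel complement. This complement contains $Z$, so it is invariant.
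\end{proof}

\begin{proposition}\label{prop:metric}
If $T\C$ is Euclidean, then it has a parallel Riemannian metric $M$ for which the one-form $M(F,\cdot)$ is closed.
\end{proposition}
\begin{proof}
Let $\pi$ be the average over the closure of $H$, acting on $S^2V$. Note that $\pi(A*X)=0=A*\pi X$ for $A\in\h$. We claim that if $(A,\sigma)\in\g$ and $\Sigma=\pi\sigma\geq0$, then $\Sigma=0$.

The average $A_0$ of the conjugates $hAh^{-1}$ commutes with $H$, and it is a finite affine combination of such conjugates with $h\in H$. The maps \eqref{eq:Ad} do not change $\pi\sigma$. So $\g$ contains a pair $(A_0,\sigma_0)$ with $\pi\sigma_0=\Sigma$. Write $\sigma_0=\sigma_1+A_0*X_0$ with $A_0*\sigma_1=0$.

The space $\mathfrak t=\{\sigma:(0,\sigma)\in\g\}$ is invariant under $H$, hence under $A_0$. By \eqref{eq:Ad} it contains $h\cdot\sigma_0-\sigma_0-A_0*\tau$. It therefore contains the component of this tensor killed by $A_0$, which is $h\cdot\sigma_1-\sigma_1$. Averaging gives $\Sigma-\sigma_1\in\mathfrak t$. So $(A_0,\Sigma+A_0*X_0)\in\g$, and Lemma~\ref{lem:drift} proves the claim.

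By the separation theorem, some positive definite form annihilates $\pi\sigma$ for all $(A,\sigma)\in\g$. Its average $M$ is $H$-invariant and annihilates all such $\sigma$. Applied to \eqref{eq:element}, this gives $M(a,N^\gamma b)=M(N^\gamma a,b)$. Extend $M$ by parallel transport. The exterior derivative of $M(F,\cdot)$ is $M(Na,b)-M(Nb,a)=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
By Remark~\ref{rem:known}, it suffices to prove (i)$\Rightarrow$(ii). Start from \eqref{eq:decomp} with $W^\circ=0$. Proposition~\ref{prop:modes} gives a nonzero Euclidean invariant subbundle $Y\subset W$ with an invariant complement $Y^c$. Replace $W^\circ$ by $W^\circ\oplus Y$ and $W$ by $W\cap Y^c$, and repeat. After finitely many steps $W=0$, so $T\C$ is Euclidean.

Proposition~\ref{prop:metric} gives a parallel metric $M$ such that $\eta=M(F,\cdot)$ is closed. If $\C$ is simply connected, $\eta$ is exact. If $\C$ is compact, we use Tonelli's theorem: for an autonomous Tonelli Lagrangian on a compact manifold, every free homotopy class of loops contains a periodic solution of the Euler--Lagrange equation (see~\cite[Ch.~1]{Maz}). Along solutions, $\frac{d}{dt}\frac12M(\dot s,\dot s)=\eta(\dot s)$. So all periods of $\eta$ vanish, and again $\eta$ is exact.

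Write $\eta=-dU$. Since $\nabla$ is torsion-free and preserves $M$, it is the Levi-Civita connection of $M$. Thus \eqref{eq:sys} is the Euler--Lagrange equation of $\frac12M(v,v)-U$.
\end{proof}

\section{Examples}

\begin{example}
On a circle, \eqref{eq:sys} reads $\ddot s=\Psi_1(s)+\Psi_2(s)\dot s^2$. With $M_0=1$, the virtual mass is $\tilde M=\exp(-2\int\Psi_2)$ and the virtual potential is $-\int\Psi_1\tilde M$. Condition (iii) asks that both be periodic, which is the criterion of~\cite{MMC}.
\end{example}

\begin{example}
On $\mathbb T^2$ consider
\[
\ddot s_1=0,\qquad\ddot s_2=-(1+\dot s_1^2)\sin s_2.
\]
The flow preserves volume and has two independent first integrals, and all solutions are bounded. However, $R(\partial_2,\partial_1)$ maps $\partial_1$ to $\cos s_2\,\partial_2$ and $\partial_2$ to $0$. A nonzero nilpotent operator is not skew for any inner product, so the system is not mechanical. By Theorem~\ref{thm:1} it has no Tonelli Lagrangian. By Theorem~\ref{thm:2}(b), neither does its lift to $\R^2$.
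\end{example}

\begin{example}
We return to \eqref{eq:ex} with $\alpha=1$, now on $\mathbb T^k$ and with arbitrary $U$. The function $\sum_i\ell(\dot s_i)-U$ is always a Lagrangian with positive definite Hessian. For $i\neq j$ we have $R(\partial_j,\partial_i)\partial_i=(\partial_i\partial_jU)\,\partial_i$. So the system can be mechanical only if $U=\sum_iU_i(s_i)$, and in that case $\frac12\sum_ie^{2U_i}(\dot s_i^2-1)$ is a mechanical Lagrangian. By Theorem~\ref{thm:1}, any coupling of the angles through $U$ rules out every Tonelli Lagrangian.
\end{example}

\begin{thebibliography}{99}
\bibitem{AD} I.~M. Anderson and T.~Duchamp, On the existence of global variational principles, \emph{Amer. J. Math.} 102 (1980), 781--868.
\bibitem{BS} M.~V. Berry and P.~Shukla, Hamiltonian curl forces, \emph{Proc. R. Soc. A} 471 (2015), 20150002.
\bibitem{Bou} N.~Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer, 1989.
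\bibitem{CCM} L.~Consolini, A.~Costalunga and M.~Maggiore, A coordinate-free theory of virtual holonomic constraints, \emph{J. Geom. Mech.} 10 (2018), 467--502.
\bibitem{Dou} J.~Douglas, Solution of the inverse problem of the calculus of variations, \emph{Trans. Amer. Math. Soc.} 50 (1941), 71--128.
\bibitem{John} F.~John, \emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}, Interscience, 1955.
\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.
\bibitem{MT} V.~S. Matveev and M.~Troyanov, The Binet--Legendre metric in Finsler geometry, \emph{Geom. Topol.} 16 (2012), 2135--2170.
\bibitem{Maz} M.~Mazzucchelli, \emph{Critical Point Theory for Lagrangian Systems}, Progress in Mathematics 293, Birkh\"auser, 2012.
\bibitem{MMC} A.~Mohammadi, M.~Maggiore and L.~Consolini, On the Lagrangian structure of reduced dynamics under virtual holonomic constraints, \emph{ESAIM Control Optim. Calc. Var.} 23 (2017), 913--935.
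\bibitem{STP} W.~Sarlet, G.~Thompson and G.~E. Prince, The inverse problem of the calculus of variations: the use of geometrical calculus in Douglas's analysis, \emph{Trans. Amer. Math. Soc.} 354 (2002), 2897--2919.
\bibitem{Sza} Z.~I. Szab\'o, Positive definite Berwald spaces, \emph{Tensor (N.S.)} 35 (1981), 25--39.
\bibitem{Tak} F.~Takens, A global version of the inverse problem of the calculus of variations, \emph{J. Differential Geom.} 14 (1979), 543--562.
\bibitem{WGC} E.~R. Westervelt, J.~W. Grizzle, C.~Chevallereau, J.~H. Choi and B.~Morris, \emph{Feedback Control of Dynamic Bipedal Robot Locomotion}, CRC Press, 2007.
\bibitem{YC} F.~Yip and A.~C.~H. Cheung, General characterisation of Hamiltonians generating velocity-independent forces, arXiv:2402.11714 (2024).
\end{thebibliography}
\end{document}
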